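\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,urlcolor=magenta}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Bubble Necessity via Record Lows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An asset has a bubble when it trades above the present value of its dividends. By the Bubble Necessity Theorem of Hirano and Toda, every equilibrium of an overlapping generations economy has a non-negligible bubble if dividend growth ($G_d$) exceeds the autarky interest rate ($R$) but falls short of economic growth ($G$). This paper gives a short, self-contained proof under the original assumptions. The idea is to look at the dates on which the price-endowment ratio sets a record low, which removes the thresholds and auxiliary rates that earlier proofs have to construct. The same argument applies to the Diamond model.
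\end{abstract}

\section{Introduction}

A rational bubble is the part of an asset's price that discounted dividends do not account for. \citet[Theorem 2]{HT} proved that an overlapping generations (OLG) economy may have no equilibrium without one. Their Bubble Necessity Theorem compares the long-run values of the autarky interest rate $R$, the dividend growth rate $G_d$, and the endowment growth rate $G$. If
\begin{equation*}
    R<G_d<G,
\end{equation*}
then in every equilibrium there is a bubble, and the ratio $p_t$ of the asset price to the endowment of the young stays away from zero. This paper gives a simpler proof of that theorem at full strength.

The economic reason for the theorem is easy to state. If $p_t\to 0$, the economy approaches autarky, so the interest rate approaches $R$, and an asset that earns $R$ cannot keep paying dividends that grow at rate $G_d>R$. The difficulty is that denying the conclusion gives only $\liminf p_t=0$: the ratio might dip and recover forever. Existing proofs exclude this by constructing a threshold below which recovery is impossible, and much of their length goes into the construction.

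We show that no threshold is needed. Call a date a \emph{record low} if $p_t$ is then smaller than ever before. If $\liminf p_t=0$, then $p_t\to 0$ along the record lows, so along them the interest rate tends to $R$. Since $R<G$, the ratio falls again right after each late record low, and a fall from a record low is a new record low. Hence \emph{all} late dates are record lows, and the easy argument applies after all.

After defining bubbles in \S\ref{sec:prelim}, we prove the theorem in \S\ref{sec:necessity}. In \S\ref{sec:robust} we show that only one step changes in the model of \citet{Diamond}.

\paragraph{Related literature}

The idea that equilibrium may require a bubble goes back to an example of \citet[\S7]{Wilson} and to Proposition 1(c) of \citet{Tirole}, which \citet{PT} correct. The general theorem and the economic reasoning above are due to \citet{HT}. Their proof runs through four lemmas (A.3--A.6).\footnote{Lemma numbers refer to the accepted manuscript, arXiv:2305.08268.} After showing that detrended dividends are summable, they bound $p_{t+1}/p_t$ when $p_t<1/2$, and sharpen the bound when $p_t<\epsilon$ by tuning $\epsilon$ jointly with several other tolerances. They then prove geometric decay by induction, pass to the limit in the interest rate, and show that the present value of dividends diverges. The bubble comes from the dividend yield criterion of \citet[Proposition 7]{Montrucchio}.

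\citet*[Theorem 2]{BLP} generalize the theorem to economies whose primitives need not converge. Their Condition (B) postulates a threshold for $p_t$ and a sequence of reference rates that bound the interest rate below that threshold. They show that the region below the threshold is forward invariant and that entering it makes the fundamental value infinite. To recover the theorem of Hirano and Toda one must still verify Condition (B). Their Lemma 3 supplies a test for this, which combines a global and a local bound on the marginal rate of substitution and involves three further thresholds.

Our contribution is the record low argument (Step 2 below), which to our knowledge has not been used for this theorem. It needs only a limit along a single subsequence, so the thresholds, the reference rates, the invariant region, and the divergent series all drop out. The other two steps are short forms of known ideas, and we prove them in full. Step 1 shows that the interest rate is bounded before identifying its limit, as both earlier papers do in quantitative form. Step 3 is the sufficiency half of Montrucchio's criterion, which we obtain from the classical tail estimate of Dini \citep[see][Ch.~3, Exercise 12]{Rudin}.

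\section{Definition of bubbles}\label{sec:prelim}

Let an asset pay the dividend $D_t\ge 0$ and have the ex-dividend price $P_t>0$ at dates $t=0,1,\dotsc$. The gross interest rate and the date-0 price of the date-$t$ good are
\begin{equation*}
    R_t\coloneqq \frac{P_{t+1}+D_{t+1}}{P_t},\qquad q_t\coloneqq \frac{1}{R_0\dotsb R_{t-1}},
\end{equation*}
with $q_0=1$. Thus $q_tP_t=q_{t+1}(P_{t+1}+D_{t+1})$, so $q_tP_t$ is nonincreasing in $t$ and
\begin{equation}
    P_0=\sum_{s=1}^t q_sD_s+q_tP_t. \label{eq:iter}
\end{equation}
The \emph{fundamental value} is $V_0\coloneqq \sum_{s=1}^\infty q_sD_s\le P_0$, and there is a \emph{bubble} if $P_0>V_0$.

\section{Bubble necessity in OLG endowment economies}\label{sec:necessity}

The model, the assumptions, and the theorem in this section are those of \citet{HT}.

\subsection{Model}

\paragraph{Agents and asset}

Generation $t$ lives at dates $t$ and $t+1$. It receives $a_t>0$ units of a perishable good when young and $b_{t+1}\ge 0$ units when old, and it derives utility $U_t(y,z)$ from consuming $y$ when young and $z$ when old. The initial old own $b_0\ge 0$ units of the good and the single share of an asset with dividends $D_t\ge 0$. We take $D_t>0$ infinitely often, which is implied by condition \eqref{eq:necessity} below.

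\paragraph{Equilibrium}

Generation $t$ chooses its asset holding $x$ to maximize
\begin{equation}
    U_t\bigl(a_t-P_tx,\ b_{t+1}+(P_{t+1}+D_{t+1})x\bigr) \label{eq:problem}
\end{equation}
subject to both arguments being nonnegative. An \emph{equilibrium} is a sequence of prices $P_t\ge 0$ at which $x=1$ is optimal for every generation. The initial old consume $b_0+P_0+D_0$, so the goods market then clears as well.

In equilibrium we have $0<P_t\le a_t$. The upper bound says that $x=1$ is feasible. For the lower bound, $P_t=0$ forces $P_{t+1}+D_{t+1}=0$, or else the young could raise their future consumption for free. Repeating this would make all later dividends zero.

\begin{defn}
An equilibrium is \emph{asymptotically bubbly} if $P_0>V_0$ and the ratio $p_t\coloneqq P_t/a_t$ satisfies $\liminf_{t\to\infty}p_t>0$.
\end{defn}

\subsection{Bubble Necessity Theorem}

\begin{asmp}\label{asmp:U}
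Each $U_t:\R_+^2\to[-\infty,\infty)$ is continuous and quasi-concave, and has continuous, positive partial derivatives on $\R_{++}^2$.
\end{asmp}

\begin{asmp}\label{asmp:ab}
As $t\to\infty$, we have $a_{t+1}/a_t\to G\in(0,\infty)$ and $b_t/a_t\to w\in[0,\infty)$.
\end{asmp}

\begin{asmp}\label{asmp:f}
The forward rate functions
\begin{equation*}
    f_t(y,z)\coloneqq \frac{(U_t)_y(a_ty,a_tz)}{(U_t)_z(a_ty,a_tz)}
\end{equation*}
extend continuously to $\R_{++}\times\R_+$ and converge, uniformly on its compact subsets, to a continuous function $f:\R_{++}\times\R_+\to\R_+$.
\end{asmp}

\begin{thm}[Bubble necessity; \citealp{HT}, Theorem 2]\label{thm:main}
Under Assumptions \ref{asmp:U}--\ref{asmp:f}, every equilibrium is asymptotically bubbly provided that
\begin{equation}
    R\coloneqq f(1,Gw)<G_d\coloneqq \limsup_{t\to\infty}D_t^{1/t}<G. \label{eq:necessity}
\end{equation}
\end{thm}

\begin{proof}
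Fix an equilibrium. Since $a_t^{1/t}\to G>G_d$, the root test gives $\sum_t D_t/a_t<\infty$.

\medskip
\noindent\emph{Step 1. If $p_t\to 0$ along an infinite set of dates $S$, then $\limsup R_t\le R$ along $S$.}

Generation $t$ consumes $a_t(1-p_t)$ when young and $a_tz_t>0$ when old, where
\begin{equation}
    z_t\coloneqq \frac{b_{t+1}+P_{t+1}+D_{t+1}}{a_t}=\frac{b_{t+1}}{a_t}+R_tp_t. \label{eq:z}
\end{equation}
The sequence $z_t$ is bounded because $b_{t+1}$, $P_{t+1}$, and $D_{t+1}$ are all $O(a_{t+1})=O(a_t)$. Hence for large $t\in S$, consumption is interior and $(1-p_t,z_t)$ lies in a fixed compact subset of $\R_{++}\times\R_+$. The first-order condition for \eqref{eq:problem} and Assumption \ref{asmp:f} then give
\begin{equation}
    R_t=f_t(1-p_t,z_t)=f(1-p_t,z_t)+o(1) \label{eq:foc}
\end{equation}
along $S$. In particular $R_t$ is bounded on $S$. Therefore, along $S$, we have $z_t\to Gw$ by \eqref{eq:z} and $R_t\to R$ by \eqref{eq:foc}.

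\medskip
\noindent\emph{Step 2. We have $\inf_t p_t>0$.}

Suppose not. Since every $p_t$ is positive, the set of record lows
\begin{equation*}
    S\coloneqq \{t: p_t<p_s\text{ for all }s<t\}
\end{equation*}
is infinite, and $p_t\to 0$ along $S$. By Step 1 and $R<G$, every large $t\in S$ satisfies
\begin{equation*}
    \frac{p_{t+1}}{p_t}\le \frac{R_t}{a_{t+1}/a_t}<1,
\end{equation*}
and so $t+1\in S$. Thus $S$ contains all large dates, and Step 1 says that $\limsup_{t\to\infty}R_t\le R$. But $q_tD_t\le P_0$ for $t\ge 1$ by \eqref{eq:iter}, so
\begin{equation*}
    G_d\le \limsup_{t\to\infty}(P_0R_0\dotsb R_{t-1})^{1/t}\le \limsup_{t\to\infty}R_t\le R,
\end{equation*}
contradicting \eqref{eq:necessity}.

\medskip
\noindent\emph{Step 3. We have $P_0>V_0$.}

By Step 2 and $\sum_t D_t/a_t<\infty$, there is a date $t$ with $\sum_{s>t}D_s/P_s<1$. Since $q_sP_s$ is nonincreasing,
\begin{equation*}
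    \sum_{s>t}q_sD_s=\sum_{s>t}q_sP_s\frac{D_s}{P_s}\le q_tP_t\sum_{s>t}\frac{D_s}{P_s}<q_tP_t.
\end{equation*}
Adding $\sum_{s=1}^t q_sD_s$ to both sides and using \eqref{eq:iter} yields $V_0<P_0$.
\end{proof}

The proof uses somewhat less than is assumed. First, the inequality $G_d<G$ can be weakened to $\sum_t D_t/a_t<\infty$, because the latter implies $G_d\le G$ and hence $R<G$. This summability condition is that of \citet[Theorem 2]{BLP}. Second, quasi-concavity is never used. It matters for the existence of equilibrium, which is a separate result \citep[Theorem 1]{HT}.

\subsection{Example}

Our proof also makes no use of monotonicity of $f$. The proof of Lemma A.5 in \citet{HT} infers from quasi-concavity that $f$ is decreasing in $y$ and increasing in $z$. Their lemma is easily repaired using the continuity of $f$, but the inference itself can fail when a good is inferior.

\begin{exmp}
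Let $(a_t,b_t,D_t)=(4^t,0,3^t)$ and $U_t(y,z)=y/a_t+\log(y+z)$, which is concave. Then $f_t(y,z)=f(y,z)=1+y+z$ is strictly increasing in $y$. Assumptions \ref{asmp:U}--\ref{asmp:f} hold and $(R,G_d,G)=(2,3,4)$, so Theorem \ref{thm:main} applies.
\end{exmp}

\section{Robustness of the argument}\label{sec:robust}

Preferences and budget constraints play no role in Steps 2 and 3. These steps apply to any positive price sequence, as long as $a_{t+1}/a_t\to G$, the inequalities $R<G_d<G$ hold, and the claim of Step 1 is true. We illustrate this with the version of the \citet{Diamond} model in \citet{HT}, which they treat with four additional lemmas (A.7--A.10). We do not revisit their two Bewley models, where the price is bounded from below directly.

\paragraph{Model}

Output, including undepreciated capital, is $F(K,L)$. The function $F$ is concave and homogeneous of degree 1, and has continuous, positive partial derivatives on $\R_{++}^2$. The young supply one unit of labor and, having logarithmic utility, save the fraction $\beta\in(0,1)$ of the wage. Savings are therefore $h(K)\coloneqq \beta F_L(K,1)$.

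\paragraph{Equilibrium}

Savings are divided between capital and the asset, which earn the same return. An equilibrium is a sequence of $K_t>0$ and $P_t\ge 0$ such that
\begin{subequations}
\begin{align}
    K_{t+1}+P_t&=h(K_t), \label{eq:savings}\\
    P_{t+1}+D_{t+1}&=F_K(K_{t+1},1)P_t. \label{eq:return}
\end{align}
\end{subequations}
As there is no growth, we set $a_t=1$ and $G=1$, so that $p_t=P_t$.

\begin{asmp}\label{asmp:K}
For some $K^*>0$, the difference $h(K)-K$ has the same sign as $K^*-K$ for all $K>0$.
\end{asmp}

\begin{thm}[Bubble necessity with capital; \citealp{HT}, Theorem 3]\label{thm:diamond}
Under Assumption \ref{asmp:K}, if $R\coloneqq F_K(K^*,1)<G_d<1$, then every equilibrium satisfying $\liminf_{t\to\infty}K_t>0$ is asymptotically bubbly.
\end{thm}

The proof is in Appendix \ref{sec:proof}. Intuitively, an asset that is nearly worthless today was nearly worthless yesterday, so it has crowded out almost no investment. Capital therefore cannot be much below $K^*$, and the interest rate cannot be much above $R$.

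\section{Conclusion}

We have proved the Bubble Necessity Theorem from one first-order condition and elementary facts about sequences. Each inequality among $R$, $G_d$, and $G$ has its own task. If the price-endowment ratio came arbitrarily close to zero, $R<G$ would make every late date a record low. The inequality $R<G_d$ rules out such a path, and $G_d<G$ turns the resulting lower bound on the price into a bubble. To carry the theorem to another deterministic model, it is enough to establish the claim of Step 1 there.

\appendix

\section{Proof of Theorem \ref{thm:diamond}}\label{sec:proof}

By \eqref{eq:return}, a zero price would make all later dividends zero, so $G_d>0$ implies $P_t>0$ for all $t$. Since $G_d<1$, we have $\sum_t D_t<\infty$. It remains to verify the claim of Step 1, so let $P_t\to 0$ along an infinite set $S$.

By concavity and homogeneity, $F_K(K,1)$ is nonincreasing and $h(K)=\beta F_L(1,1/K)$ is nondecreasing in $K$. Hence \eqref{eq:savings} and Assumption \ref{asmp:K} give $K_t\le\max\{K_0,K^*\}$ by induction. The numbers $k$ for which $(0,k)$ is a subsequential limit of $(P_t,K_t)$ therefore form a nonempty compact set. Let $k$ be its least element, which is positive because $\liminf K_t>0$. By construction, $\liminf K_t\ge k$ along any subsequence on which $P_t\to 0$.

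Take a subsequence on which $(P_t,K_t)\to(0,k)$. Along it, \eqref{eq:return} gives $P_{t-1}=(P_t+D_t)/F_K(K_t,1)\to 0$, so $\liminf K_{t-1}\ge k$. By \eqref{eq:savings},
\begin{equation*}
    k=\lim(K_t+P_{t-1})=\lim h(K_{t-1})\ge h(k),
\end{equation*}
and Assumption \ref{asmp:K} implies $k\ge K^*$. Consequently, along $S$,
\begin{equation*}
    \liminf K_{t+1}=\liminf\bigl(h(K_t)-P_t\bigr)\ge h(k)\ge h(K^*)=K^*,
\end{equation*}
and so $\limsup R_t=\limsup F_K(K_{t+1},1)\le R$. Steps 2 and 3 of the proof of Theorem \ref{thm:main} now apply verbatim. \qed

\end{document}
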